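\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\Oc{\mathcal O}
\newcommand\U{\mathcal U}
\newcommand\Pj{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{case}[theorem]{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Ulrich bundles on cyclic coverings]{A polynomial bound for the rank of Ulrich bundles on cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cyclic covering of degree $d$ of a smooth projective $n$-fold, defined by a sufficiently ample line bundle, carries a sheaf with trivial direct image and rank at most $d^{\,c(n)}$. The exponent depends neither on the base nor on the branch divisor. For $n\ge 3$, the least possible rank on a general covering does grow like a positive power of $d$.
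\end{abstract}

\maketitle

\section{Introduction}

A finite covering $\pi:X\to Y$ of projective varieties can be described by matrices on $Y$ as soon as $X$ has a non-zero sheaf $\E$ whose direct image is a trivial bundle. Such a sheaf is called \emph{$\pi$-Ulrich}. When $\pi$ is a linear projection onto $\Pj^n$, these are the Ulrich sheaves of Eisenbud and Schreyer, who asked whether they always exist and how small their rank can be (\cite{ES}). The first question has a negative answer, by the recent examples of Anghel (\cite{An}). We study the second one, for a class of coverings where existence is known.

Let $L$ be a line bundle on $Y$, and let $w$ be the tautological section on its total space. An equation
$$
F=w^d+a_1w^{d-1}+\dots+a_d=0,\qquad a_i\in H^0(L^i), \eqno{(1)}
$$
defines a \emph{divisorial covering} of degree $d$ in $L$. The covering is \emph{cyclic} when $F=w^d-f$. For $L=\Oc_{\Pj^n}(1)$ one gets hypersurfaces, and here existence is classical.

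\begin{theorem}[Backelin--Herzog \cite{BH}, Herzog--Ulrich--Backelin \cite{HUB}]
Every hypersurface of a projective space carries an Ulrich sheaf.
\end{theorem}

The proof, which goes back to work of Childs on generalized Clifford algebras (\cite{Ch}), was later adapted to coverings.

\begin{theorem}[Parameswaran--Pine \cite{PP}, Vacca \cite{Va}, Biswas--Pine \cite{BP}]
Let $Y$ be a complex projective variety. If $f\in H^0(L^d)$ is a sum of products of $d$ sections of $L$, then the cyclic covering $w^d=f$ carries a $\pi$-Ulrich sheaf.
\end{theorem}

In these constructions each summand multiplies the rank by $d$. With $s$ summands the rank is $d^{\,s+O(1)}$ (see \cite{Va} and \cite[Theorem 2.1]{BES}). Expanding $f$ in monomials gives a value of $s$ which grows with $L$. For a general branch divisor in $\Pj^n_{\mathbb C}$, the theorem of Fr\"oberg, Ottaviani and Shapiro (\cite{FOS}) allows $s=d^n$, and hence rank about $d^{\,d^n}$. Small ranks have been found in low dimension: a general cyclic covering of $\Pj^2$ with branch curve of even degree has an Ulrich bundle of rank $d$ (\cite{PP}), and we refer to \cite{Va} for double coverings. Lower bounds for hypersurfaces, in terms of the dimension, are proved in \cite{BES}, \cite{LRT} and \cite{DRV}.

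We show that the rank can be taken polynomial in $d$, uniformly in all the other data. Throughout the paper we put
$$c(n)=10^{7(2n+3)}.$$

\begin{theorem}\label{main}
Let $Y$ be a smooth projective variety of dimension $n\geq1$ over an algebraically closed field. There is an ample line bundle $L_0$ on $Y$ with the following property. If $L\otimes L_0^{-1}$ is nef and $d\ge2$, then every divisorial covering $\pi:X\to Y$ of degree $d$ in $L$ carries a $\pi$-Ulrich sheaf of rank at most $d^{\,c(n)}$.

For $Y=\Pj^n$ one can take $L_0=\Oc(1)$.
\end{theorem}

No generality is required of the equation, and $L_0$ does not depend on $d$. The sheaf is a vector bundle when $X$ is smooth. On projective space the statement reads as follows.

\begin{corollary}\label{cor}
Every smooth cyclic covering $\pi:X\to\Pj^n$ of degree $d$ carries a vector bundle $\E\neq0$ of rank at most $d^{\,c(n)}$ such that
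$$H^i(\E\otimes\pi^*\Oc(-j))=0\quad\text{for all $i$ and for }1\le j\le n,$$
whatever the degree of the branch divisor.
\end{corollary}

Two examples show the limits of what one can expect.

\begin{example}\label{low}
\emph{A power of $d$ is necessary when $n\ge3$.} Let $L$ be a sufficiently high power of an ample line bundle. Then, for every $d$, all $\pi$-Ulrich sheaves on a general cyclic covering of degree $d$ in $L$ have rank at least $\frac12 d^{(n-2)/2}$. This is a count of parameters, given in Proposition \ref{count}. So the least rank lies between two positive powers of $d$.
\end{example}

\begin{example}
\emph{It is not enough that $L$ be ample and globally generated.} Let $Y\to\Pj^1$ be a hyperelliptic curve of genus $g\geq 2$, and let $L$ be the pull-back of $\Oc(k)$, with $1\le k\le g$. All sections of $L$ come from $\Pj^1$. If $kd>g$, a general $f\in H^0(L^d)$ does not. By Lemma \ref{dict}, the covering $w^d=f$ then has no $\pi$-Ulrich sheaf.
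\end{example}

To prove the theorem, we write $F=\sum u_ih_i$, where each $u_i$ is a product of linear factors and each $h_i$ has degree at most $d/140$. The number of terms can be bounded in terms of $n$ only, so that the classical construction adds them at a polynomial price. The main work concerns a single term. We show that the scalar matrix $h_iI$, of a suitable polynomial size, is a product of $d$ inhomogeneous matrices of degree one. The factor $u_i$ then makes this product homogeneous.

The factorization is first obtained for elementary matrices. We use the Koszul homotopy, as in \cite{BGS}, to divide the degree by $5$. We then recombine the pieces by the commutator formula which Ben-Or and Cleve used to evaluate formulas with three registers (\cite{BC}), and this multiplies the number of factors only by $4$. The idea of saving steps by treating many copies of an object at once comes from amortized and catalytic computation (\cite{Po}, \cite{CoM}).

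We do not determine the optimal exponent. Our upper bound for it is exponential in $n$, while the lower bound of Example \ref{low} is linear. It would be interesting to know which is closer to the truth.

The theorem extends at once to fibre products, and in particular to standard abelian coverings.

\begin{corollary}\label{prod}
Let $\pi:X\to Y$ be the fibre product of divisorial coverings in line bundles $L_1,\dots,L_r$, with all $L_i\otimes L_0^{-1}$ nef. Then $X$ carries a $\pi$-Ulrich sheaf of rank at most $(\deg\pi)^{c(n)}$.
\end{corollary}

\section{Generalities}

The ground field $\kk$ is algebraically closed, of any characteristic. We fix a smooth projective variety $Y$ of dimension $n$ and a line bundle $L$ on it. The covering $\pi:X\to Y$ defined by (1) is finite and flat of degree $d$. The \emph{size} of a square matrix is its number of rows, and $\varphi$ denotes Euler's function.

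\begin{definition}
A coherent sheaf $\E$ on $X$ is \emph{$\pi$-Ulrich} if $\pi_*\E\cong\Oc_Y^m$ for some $m>0$. Its \emph{rank} is $m/\deg\pi$.
\end{definition}

This is the usual rank when $X$ is integral. A $\pi$-Ulrich sheaf is maximal Cohen--Macaulay, so it is locally free when $X$ is smooth.

We shall work in the graded domain
$$
T=\Big(\bigoplus_{j\ge0}H^0(L^j)\Big)[w],\qquad T_j=\bigoplus_{i=0}^jH^0(L^i)\,w^{j-i}.
$$
Thus $T_0=\kk$ and $F\in T_d$.

\begin{definition}
A matrix over a graded commutative ring $R$ is \emph{linear} if its entries lie in $R_1$, and \emph{affine} if they lie in $R_0\oplus R_1$. A \emph{root} of $f\in R_t$ is a square linear matrix $A$ with $A^t=fI$. An element of $R_t$ is \emph{split} if it is a product of $t$ elements of $R_1$. We regard $1$ as split of degree $0$.
\end{definition}

\begin{lemma}\label{dict}
There is a sheaf $\E$ on $X$ with $\pi_*\E\cong\Oc_Y^m$ if and only if there is a matrix $\Phi\in\Mat_m(H^0(L))$ with $F(\Phi)=0$. This happens whenever $F$ has a root of size $m$ over $T$.
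\end{lemma}

\begin{proof}
The algebra $\pi_*\Oc_X$ is the quotient of $\operatorname{Sym}(L^{-1})$ by the relation $F$. So a $\pi_*\Oc_X$-module structure on $\Oc_Y^m$ is a map $\Phi:\Oc_Y^m\to L^{\oplus m}$ with $F(\Phi)=0$.

Let $A=wA_0+A'$ be a root of $F$, where $A_0$ is constant and $A'$ has entries in $H^0(L)$. The coefficient of $w^d$ gives $A_0^d=I$. Put $\Phi=-A_0^{-1}A'$. Then $FI=A^{d-1}A_0(wI-\Phi)$, and the remainder theorem for division on the right by $wI-\Phi$ gives $F(\Phi)=0$.
\end{proof}

\begin{proposition}\label{count}
For general $f\in H^0(L^d)$, every $\pi$-Ulrich sheaf of rank $r$ on the covering $w^d=f$ satisfies
$$r^2d^2\,h^0(L)\ge h^0(L^d).$$
If $L=\Lambda^k$, with $\Lambda$ ample and $k$ larger than a constant depending only on $(Y,\Lambda)$, then $r\ge\frac12d^{(n-2)/2}$.
\end{proposition}

\begin{proof}
The pairs $(\Phi,f)$ with $\Phi\in\Mat_m(H^0(L))$ and $\Phi^d=fI$ form an algebraic set of dimension at most $m^2h^0(L)$. For the finitely many $m$ with $m^2h^0(L)<h^0(L^d)$, this set cannot dominate $H^0(L^d)$. The first claim follows from Lemma \ref{dict}.

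For all large $j$, the ratio of $h^0(\Lambda^j)$ to $c_1(\Lambda)^nj^n/n!$ lies between $1/2$ and $2$. Hence $h^0(L^d)\geq d^nh^0(L)/4$ for large $k$ and every $d$.
\end{proof}

\begin{remark}\label{cyc}
Given $A_1,\dots,A_t$ of size $m$, let $\Sigma(A_1,\dots,A_t)$ be the matrix of size $tm$ with the block $A_j$ in position $(j,j+1)$ and zero blocks elsewhere, the indices being taken modulo $t$. Its $t$-th power is block diagonal, with blocks
$$A_j\cdots A_tA_1\cdots A_{j-1}.$$
In particular, a split element of degree $t\geq1$ has a root of size $t$.

Suppose that the $A_j$ are linear matrices over a domain and that $A_1\cdots A_t=fI$ with $f\ne0$. The $A_j$ are invertible over the fraction field, so all the blocks above equal $fI$. Thus $f$ has a root of size $tm$.
\end{remark}

The next statement is the construction of \cite{Ch}, \cite{BH} and \cite{HUB}. We include the proof, since we need the exact size over an arbitrary ring.

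\begin{theorem}\label{sum}
Let $R$ be a graded commutative ring and $t\geq1$. If $f_1,\dots,f_s\in R_t$ have roots of sizes $m_1,\dots,m_s$, then $f_1+\dots+f_s$ has a root of size $\varphi(t)\,t^s\,m_1\cdots m_s$.
\end{theorem}

\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $t$-th root of unity. Over $\ZZ[\zeta]$, the cyclic shift $S$ and the diagonal matrix $Z$ with entries $1,\zeta,\dots,\zeta^{t-1}$ satisfy $S^t=Z^t=I$ and $ZS=\zeta SZ$. The matrices
$$\epsilon_i=Z^{\otimes(i-1)}\otimes S\otimes I^{\otimes(s-i)}$$
satisfy $\epsilon_i^t=I$ and $\epsilon_j\epsilon_i=\zeta\epsilon_i\epsilon_j$ for $i<j$.

Let $A_i$ be the given root of $f_i$, acting on the $i$-th factor of $R^{m_1}\otimes\dots\otimes R^{m_s}$. Put $A=\sum\epsilon_i\otimes A_i$, a matrix over $\ZZ[\zeta]\otimes_\ZZ R$. The Gaussian binomial coefficients $\binom tj_\zeta$ vanish in $\ZZ[\zeta]$ for $0<j<t$. So the $q$-binomial formula, applied $s-1$ times, gives $A^t=(\sum f_i)I$. Finally, $\ZZ[\zeta]\otimes_\ZZ R$ is free of rank $\varphi(t)$ over $R$, with a basis in degree $0$. Hence $A$ can be viewed as a linear matrix over $R$ of the stated size.
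\end{proof}

\section{Split elements and positive line bundles}

The positivity of $L$ is used only in this section. We show that a bounded number of split elements is enough to reduce degrees in $T$ by a given factor.

\begin{definition}\label{good}
We call $L$ \emph{good} if there are an isomorphism $L\cong M^t\otimes B$ with $t\ge1$, sections $x_0,\dots,x_n$ of $M$, sections $z_0,\dots,z_n$ of $B$, and an integer $0\le a_0\le t/2$, with the following property. For every $i\ge1$, the space $H^0(L^i)$ is spanned by the products
$$x^\alpha z^\gamma r,\qquad |\alpha|=ti-a_0,\quad|\gamma|=i,\quad r\in H^0(M^{a_0}).$$
\end{definition}

\begin{proposition}\label{positive}
There is an ample line bundle $L_0$ on $Y$ such that $L$ is good whenever $L\otimes L_0^{-1}$ is nef. On $\Pj^n$ one can take $L_0=\Oc(1)$.
\end{proposition}

\begin{proof}
For $L=\Oc_{\Pj^n}(k)$ with $k\ge1$, take $M=\Oc(1)$, $t=k$, $B=\Oc$, $z_i=1$ and $a_0=0$.

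In general, Fujita's vanishing theorem and Castelnuovo--Mumford regularity (\cite{Fu}, see also \cite[1.4.35 and 1.8.5]{La}) give an ample line bundle $\Lambda$ with the following property: for every nef $N$, the bundle $\Lambda\otimes N$ is globally generated and has no higher cohomology.

Put $t=2n+2$ and $a_0=n+1$. The group $\Pic^0(Y)$ is divisible and the N\'eron--Severi group is finitely generated, so $\Pic(Y)/t\Pic(Y)$ is finite. Choose very ample representatives $B_1,\dots,B_\rho$ of its classes, and put
$$L_0=\Lambda^t\otimes(B_1\otimes\dots\otimes B_\rho)^{nt+1}.$$

Assume that $L\otimes L_0^{-1}$ is nef, and write $L=M^t\otimes B$, with $B$ among the $B_i$. The bundle $M\otimes B^{-n}\otimes\Lambda^{-1}$ is nef, because its $t$-th power is $L\otimes B^{-nt-1}\otimes\Lambda^{-t}$. Hence $M$ is globally generated and
$$H^q(M^a\otimes B^j)=0\qquad\text{for }q>0,\ a\ge1,\ j\ge-n. \eqno{(2)}$$
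Choose $x_0,\dots,x_n\in H^0(M)$ without common zeros, and likewise $z_0,\dots,z_n\in H^0(B)$.

If sections $s_0,\dots,s_n$ of a line bundle $N$ have no common zeros, their Koszul complex shows that
$$H^0(\F)=\sum s_lH^0(\F\otimes N^{-1})$$
for every vector bundle $\F$ with $H^q(\F\otimes N^{-1-q})=0$ for $1\le q\le n$. By (2) we obtain
\begin{align*}
H^0(M^a\otimes B^j)&=\sum z_lH^0(M^a\otimes B^{j-1})&&\text{for }a,j\ge1,\\
H^0(M^a)&=\sum x_lH^0(M^{a-1})&&\text{for }a\ge n+2.
\end{align*}
Applying these equalities repeatedly to $H^0(L^i)=H^0(M^{ti}\otimes B^i)$, we see that $L$ is good.
\end{proof}

\emph{From now on $L$ is good, and we put $\nu=2n+3$.}

\begin{proposition}\label{cover}
For all integers $e,b\ge1$ there is a set $\U$ of at most $(15b)^\nu$ split elements of $T$, of degree at most $be$, with the following property. Every homogeneous $h\in T$ of degree at most $be$ can be written as
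$$h=\sum_{u\in\U}uh_u,$$
where each non-zero $h_u$ is homogeneous of degree $\deg h-\deg u\le e$.
\end{proposition}

\begin{proof}
We use the notation of Definition \ref{good}. Put
$$p=\Big\lfloor\frac{te}{4(n+1)}\Big\rfloor+1,\qquad
p'=\Big\lfloor\frac{e}{4(n+1)}\Big\rfloor+1,\qquad
p''=\Big\lfloor\frac e4\Big\rfloor+1.$$
By linearity it suffices to treat $h=x^\alpha z^\gamma r\,w^\delta$, where $x^\alpha z^\gamma r\in H^0(L^i)$ is as in the definition and $i+\delta\le be$. For $i=0$ we take $\alpha=\gamma=0$ and $r=1$.

Round down the entries of $\alpha$ to multiples of $p$, those of $\gamma$ to multiples of $p'$, and $\delta$ to a multiple of $p''$. Call the result $(\alpha',\gamma',\delta')$. The numbers $|\alpha'|/p$ and $|\gamma'|/p'$ are smaller than $4b(n+1)$. So each of $\alpha'$ and $\gamma'$ takes at most
$$\binom{(4b+1)(n+1)}{n+1}\le\big(3(4b+1)\big)^{n+1}\le(15b)^{n+1}$$
values, while $\delta'$ takes at most $4b$ values. Altogether at most $(15b)^\nu$ triples occur.

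For each triple which occurs, put $i'=\min\{\lfloor|\alpha'|/t\rfloor,|\gamma'|\}$. Choose, once and for all, $\alpha''\le\alpha'$ and $\gamma''\le\gamma'$ with $|\alpha''|=ti'$ and $|\gamma''|=i'$. Then
$$u=x^{\alpha''}z^{\gamma''}w^{\delta'}$$
is split of degree $i'+\delta'\leq be$. Let $\U$ be the set of these elements.

We have $h=uh_u$, with $h_u\in T$ of degree $(i-i')+(\delta-\delta')$. By construction
$$ti-|\alpha'|\le \frac t2+\frac{te}4,\qquad i-|\gamma'|\le\frac e4,\qquad\delta-\delta'\le\Big\lfloor\frac e4\Big\rfloor.$$
Hence $\deg h_u\le\lceil\frac12+\frac e4\rceil+\lfloor\frac e4\rfloor$. This number is $1$ for $e=1,2$, and it is at most $(e+3)/2\le e$ for $e\ge3$.
\end{proof}

\section{Elementary matrices and scalar matrices}

In this section matrices over $T$ need not be homogeneous. We say that a matrix has degree at most $e$ if its entries lie in $T_0\oplus\dots\oplus T_e$.

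Let $e_{ij}$ be the matrix units of size $3$. For $H\in\Mat_m(T)$ and $i\ne j$ we put
$$E_{ij}(H)=I_{3m}+e_{ij}\otimes H.$$

\begin{definition}
The matrix $H$ has \emph{cost at most $t$} if $E_{12}(H)$ is a product of $t$ affine matrices of size $3m$.
\end{definition}

The identity is affine, so a matrix of cost at most $t$ also has cost at most $t+1$. The last rule of the following lemma is the one used in \cite{BC}.

\begin{lemma}\label{rules}
Let $H,H'\in\Mat_m(T)$ have cost at most $t$ and $t'$ respectively.
\begin{enumerate}
\item Each $E_{ij}(\pm H)$ is a product of $t$ affine matrices.
\item The matrices $H\otimes I_s$ and $I_s\otimes H$ have cost at most $t$, for all $s$.
\item $H+H'$ has cost at most $t+t'$.
\item $HH'$ has cost at most $2t+2t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Affine matrices remain affine after conjugation by a signed permutation matrix, and after tensoring with $I_s$. This proves the first two claims. The others follow from
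\begin{align*}
E_{12}(H+H')&=E_{12}(H)E_{12}(H'),\\
E_{13}(HH')&=E_{12}(H)E_{23}(H')E_{12}(-H)E_{23}(-H').\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{sparse}
Let $D=\sum_{i=1}^Ku_iC_i$, where the $u_i$ are split of degree at most $t$ and $C_i\in\Mat_m(\kk)$. Put $p=\varphi(t)\,t^{2K+1}$. Then $D\otimes I_p$ has cost at most $t$.
\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring over $\ZZ$ in variables $c_i$ of degree $0$ and $y,y_{ij}$ of degree $1$, where $1\le i\le K$ and $1\le j\le t$. By Remark \ref{cyc} and Theorem \ref{sum}, the element
$$g=y^t+\sum_{i=1}^Kc_i\,y_{i1}\cdots y_{it}$$
has a root $A$ of size $\varphi(t)\,t^{K+1}\,t^K=p$.

Write $u_i=l_{i1}\cdots l_{it}$, where each $l_{ij}$ belongs to $T_1$ or equals $1$. The matrices $e_{12}\otimes C_i$ commute with one another, since all their products vanish. So there is a ring homomorphism $R\to\Mat_{3m}(T)$ with
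$$y\mapsto I,\qquad y_{ij}\mapsto l_{ij}I,\qquad c_i\mapsto e_{12}\otimes C_i.$$
It sends $g$ to $E_{12}(D)$, and it sends elements of $R_1$ to affine matrices. Applying it to the entries of $A$, we get an affine matrix whose $t$-th power is $I_p\otimes E_{12}(D)$. The latter is conjugate to $E_{12}(D\otimes I_p)$ by a permutation matrix.
\end{proof}

\emph{For the rest of the paper we put $K=75^\nu$.} The following proposition is the central step: after a polynomial number of repetitions, the cost of any matrix is linear in its degree.

\begin{proposition}\label{cost}
Let $e$ be a power of $5$, and let $H$ be a square matrix over $T$ of degree at most $e$. Then $H\otimes I_s$ has cost at most $20e$, for some $s\le e^{3K+2}$.
\end{proposition}

\begin{proof}
For $e=5^j$ put
$$p_j=\varphi(5^j)\,5^{j(2K+1)},\qquad s_j=2^{Kj}p_j.$$
Then $s_j\le e^{3K+2}$, and $p_{j-1}$ divides $p_j$. We prove the statement with $s=s_j$, by induction on $j$, for matrices of all sizes. If $j=0$, then $E_{12}(H)$ is itself affine.

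Let $j\ge1$, and let $m$ be the size of $H$. Apply Proposition \ref{cover}, with $e/5$ in place of $e$ and with $b=5$, to the homogeneous components of the entries of $H$. After adding zero terms if necessary, we get
$$H=\sum_{i=1}^Ku_iH_i,$$
where the $u_i$ are split of degree at most $e$ and the $H_i$ have degree at most $e/5$.

On the exterior algebra $\bigwedge\kk^K$, let $\lambda_i$ be the exterior product with the $i$-th basis vector, and let $\iota_i$ be the contraction with the $i$-th dual basis vector. These are constant matrices of size $2^K$, and $\lambda_i\iota_l+\iota_l\lambda_i=\delta_{il}I$. Put
$$D=\sum_iu_i\,I_m\otimes\lambda_i,\qquad V=\sum_lH_l\otimes\iota_l.$$
Since the $u_i$ are scalars, we have
$$DV+VD=\sum_{i,l}u_iH_l\otimes(\lambda_i\iota_l+\iota_l\lambda_i)=H\otimes I_{2^K}. \eqno{(3)}$$

By Lemma \ref{sparse}, $D\otimes I_{p_j}$ has cost at most $e$. The matrix $V$ has degree at most $e/5$, so by induction $V\otimes I_{s_{j-1}}$ has cost at most $4e$. The integer $s'=2^{K(j-1)}p_j$ is a common multiple of $p_j$ and $s_{j-1}$. Thus the same two bounds hold for $D\otimes I_{s'}$ and $V\otimes I_{s'}$.

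Now tensor (3) with $I_{s'}$, and note that $2^Ks'=s_j$. By Lemma \ref{rules}, the matrix $H\otimes I_{s_j}$ has cost at most $2(2e+8e)=20e$.
\end{proof}

Elementary matrices have determinant $1$, so their products cannot give $hI$ when $h$ is not a unit. To pass to scalar matrices, we use a polynomial identity satisfied by a companion matrix.

\begin{proposition}\label{scalar}
Let $h\in T$, and suppose that $hI_m$ has cost at most $t$. Then $hI_{m'}$ is a product of $7t$ affine matrices of size $m'$, for some $m'\le m(3t)^4$.
\end{proposition}

\begin{proof}
Consider the matrices of size $3m$
$$
C=\begin{pmatrix}0&0&-I\\ I&0&0\\0&I&0\end{pmatrix},\qquad
G=C\,E_{13}(hI)=\begin{pmatrix}0&0&-I\\ I&0&hI\\0&I&0\end{pmatrix}.
$$
One checks that
$$G^3+I=hG. \eqno{(4)}$$
The matrix $C$ is constant and invertible. So by Lemma \ref{rules}, both $G$ and $G^{-1}=E_{13}(-hI)C^{-1}$ are products of $t$ affine matrices.

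Write $G=G_1\cdots G_t$ with $G_j$ affine, and put
$$P_j=G_1\cdots G_{j-1},\qquad Q_j=G_j\cdots G_t.$$
Thus $P_jQ_j=G$ for every $j$. Let $P$ and $Q$ be the block diagonal matrices with blocks $P_1,\dots,P_t$ and $Q_1,\dots,Q_t$. Inserting identity factors in the shorter blocks, we see that each of $P$ and $Q$ is a product of $t$ affine matrices.

The matrix $\Sigma=\Sigma(G_1,\dots,G_t)$ of Remark \ref{cyc} is affine, and $\Sigma^t$ is block diagonal with blocks $Q_jP_j$. By (4),
$$P_j\big((Q_jP_j)^3+I\big)Q_j=G^4+G=hG^2$$
for every $j$. Therefore
$$hI_{3mt}=P\,(\Sigma^{3t}+I)\,Q\,(I_t\otimes G^{-2}). \eqno{(5)}$$

It remains to factor $\Sigma^{3t}+I$. By Theorem \ref{sum}, the form $y^{3t}+z^{3t}\in\ZZ[y,z]$ has a root $yA'+zA''$ of size $q=\varphi(3t)(3t)^2$, with $A',A''$ integer matrices. Substituting the commuting matrices $\Sigma$ and $I$ for $y$ and $z$, we get
$$(\Sigma^{3t}+I)\otimes I_q=(\Sigma\otimes A'+I\otimes A'')^{3t}.$$
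So, after tensoring with $I_q$, the right side of (5) is a product of $t+3t+t+2t$ affine matrices. Their size is $3mtq\le m(3t)^4$.
\end{proof}

We now return to homogeneous matrices.

\begin{proposition}\label{term}
Let $e$ be a power of $5$, and let $d\ge140e$. Let $h\in T$ be non-zero and homogeneous of degree at most $e$, and let $u\neq0$ be split of degree $d-\deg h$. Then $uh$ has a root of size at most $d^{\,3K+8}$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{cost} to the matrix $(h)$ of size $1$, and then Proposition \ref{scalar} with $t=20e$. After adding identity factors, we obtain
$$hI_m=A_1\cdots A_d,\qquad m\le e^{3K+2}(60e)^4\le d^{\,3K+6},$$
where $A_j=A_j^0+A_j^1$, with $A_j^0$ constant and $A_j^1$ linear.

Put $b=\deg u\geq1$, and let $y$ be a new variable. The coefficient of $y^{d-i}$ in $\prod_j(yA_j^0+A_j^1)$ is the component of degree $i$ of $\prod_jA_j$. Hence, over $T[y]$,
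$$\prod_{j=1}^d(yA_j^0+A_j^1)=y^bh\,I_m.$$
By Remark \ref{cyc}, $u$ has a root $U$ of size $b$. Substituting $U$ for $y$ gives
$$\prod_{j=1}^d(A_j^0\otimes U+A_j^1\otimes I_b)=uh\,I_{mb}.$$
These $d$ factors are linear, and $T$ is a domain. Again by Remark \ref{cyc}, $uh$ has a root of size $dmb\le d^{\,3K+8}$.
\end{proof}

\section{Divisorial coverings have Ulrich sheaves of polynomial rank}

We show that every non-zero $F\in T_d$, with $d\ge2$, has a root of size at most $d^{\,c(n)}$. Recall that $c(n)=10^{7\nu}$. There are two cases, according to the degree.

\begin{case}\label{small}
If $d<140$, then $F$ has a root of size at most $d^{\,c(n)}$.
\end{case}

\begin{proof}
Proposition \ref{cover}, with $e=1$ and $b=140$, writes $F$ as a sum of $s\le2100^\nu$ non-zero terms $uh_u$ with $\deg h_u\le1$. Each of them is split of degree $d$, so it has a root of size $d$. By Theorem \ref{sum}, $F$ has a root of size at most $d^{\,2s+1}$, and $2s+1\le10^{7\nu}$.
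\end{proof}

\begin{case}\label{large}
If $d\ge140$, then $F$ has a root of size at most $d^{\,c(n)}$.
\end{case}

\begin{proof}
Let $e$ be the largest power of $5$ with $140e\le d$, so that $d<700e$. Proposition \ref{cover}, with $b=700$, writes $F$ as a sum of $s\le10500^\nu$ non-zero terms $uh_u$, with $u$ split and $\deg h_u\le e$. By Proposition \ref{term}, each term has a root of size at most $d^{\,3K+8}$. By Theorem \ref{sum}, $F$ has a root of size at most $d^{\,1+(3K+9)s}$. Finally,
$$1+(3K+9)s\le4Ks\le4\cdot787500^\nu\le10^{7\nu}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L_0$ as in Proposition \ref{positive}, so that $L$ is good. By Cases \ref{small} and \ref{large}, the equation $F$ of the covering has a root of size $m\le d^{\,c(n)}$. Lemma \ref{dict} gives a $\pi$-Ulrich sheaf of rank $m/d$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor} and \ref{prod}]
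If $Y=\Pj^n$ and $\pi_*\E\cong\Oc^m$, then
$$H^i(\E\otimes\pi^*\Oc(-j))=H^i(\Oc_{\Pj^n}(-j))^m,$$
which vanishes for $1\le j\le n$. This proves the first corollary.

For the second, let $\E_i$ be the sheaf given by Theorem \ref{main} on the $i$-th covering $\pi_i$, and let $\E$ be the tensor product of the pull-backs of the $\E_i$ to $X$. All the maps are affine, so $\pi_*\E=\bigotimes_i\pi_{i*}\E_i$ is trivial. The rank of $\E$ is the product of the ranks of the $\E_i$, and $\deg\pi$ is the product of the degrees of the $\pi_i$.
\end{proof}

\begin{remark}
The constants have not been optimized. However, the exponential dependence of $c(n)$ on $n$ is built into the method. Suppose that fixed elements $u_1,\dots,u_s$ allow one to write every $f\in H^0(L^d)$ as $\sum u_ih_i$, with $h_i$ homogeneous of degree at most $d/2$. For $d$ even and $L$ a high power of an ample line bundle, a comparison of dimensions forces $s$ to be at least about $2^n$. Each of these terms contributes a factor $d$ in Theorem \ref{sum}.
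\end{remark}

\end{document}
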